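# Sharp Critical Dimensions for the Catalan Tail of Surface Autocatalysis in Exterior Domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the final number of particles produced by diffusion outside an obstacle whose surface replicates them at a constant rate. For a ball, this number follows a Catalan law. Grebenkov conjectured that its tail $k^{-3/2}s_*^{-k}$ persists for general obstacles in all dimensions $d\ge3$. We determine exactly in which dimensions this is true. The tail holds at every catalytic rate, with an explicit amplitude, for all Lipschitz obstacles if $d\le8$ and for all $C^1$ obstacles if $d\le12$. It also holds in every dimension at and near the critical rate. In contrast, it fails for a Lipschitz obstacle in each dimension $d\ge9$, and for a $C^\infty$ obstacle in each dimension $d\ge13$. In these examples the generating function becomes singular at one point of the surface, and we compute the anomalous exponent that governs the moments.

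## 1. Introduction

The total size of a branching population typically has a tail $k^{-3/2}$, possibly with an exponential cutoff [1]. This exponent reflects a square-root singularity of the generating function. The mechanism is well understood for finitely many particle types [2] and has been extended to infinite systems with a compact Jacobian [3]. Autocatalytic reactions at surfaces [4–6] involve a continuum of types, namely the positions of the branching events, so the geometry of the catalyst enters the problem.

Grebenkov [7] considered such reactions in exterior domains of $\mathbb R^d$, $d\ge3$, where branching competes with escape to infinity. For a ball, he expressed the probability $Q_k$ of ending with $k$ particles through Catalan numbers. For a general smooth obstacle, he derived a nonlinear boundary equation and argued formally that

$$Q_k(x)\sim A(x)\,k^{-3/2}s_*^{-k}\qquad(k\to\infty). \tag{1}$$

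A proof was left as an open problem.

This boundary equation is related to Gelfand-type problems, whose branch of minimal solutions ends either at a fold or at an unbounded *extremal solution*, depending on the dimension [8–10]. Dávila, Dupaigne and Montenegro [11] obtained sharp conditions of this kind for boundary reactions in domains where part of the boundary carries a Dirichlet condition. The associated half-space threshold also appears in [12,13]. These works do not address population statistics. Moreover, our setting has no Dirichlet part that could be fitted to an explicit singular solution.

In this paper, we settle the conjecture. Equation (1) holds for all Lipschitz obstacles and all rates if and only if $d\le8$. It holds for all smooth obstacles and all rates if and only if $d\le12$. In particular, it is valid in three dimensions, even for surfaces with edges and corners. The positive results combine classical singularity analysis [2,3], a test-function argument of Crandall and Rabinowitz [9], and a Liouville theorem of Dávila, Dupaigne and Wei [13]. The counterexamples rely on a new construction, a pit whose aperture varies slowly with the logarithm of the scale.

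Section 2 sets up the steady-state problem. Section 3 proves Eq. (1) below the critical dimensions, and Sec. 4 describes its breakdown above them. Section 5 summarizes the results, and three appendices contain technical estimates.

## 2. Steady-state description of autocatalytic dynamics

Let $\Omega\subset\mathbb R^d$, $d\ge3$, be the connected exterior of a bounded obstacle with Lipschitz boundary $\Sigma$. The normal $n$ points out of $\Omega$, and integrals without a specified domain are over $\Sigma$. A particle splits in two at rate $q>0$ per unit of boundary local time.

Let $\mathcal M$ be the exterior Dirichlet-to-Neumann operator [14], with lowest eigenvalue $\mu_0>0$ and eigenfunction $V_0>0$. The critical rate is $q=\mu_0$. With $\mathcal K=q(\mathcal M+q)^{-1}$, the steady-state probabilities for a starting point on $\Sigma$ satisfy [7]

$$Q_1=1-\mathcal K1,\qquad Q_k=\mathcal K\sum_{j=1}^{k-1}Q_jQ_{k-j}\quad(k\ge2). \tag{2}$$

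All our results concern the solution of this recursion. The operator $\mathcal K$ is symmetric, and standard elliptic theory (Appendix A) gives, for $p>d-1$ and some Hölder exponent $\varrho>0$,

$$\|\mathcal Kf\|_{C^\varrho}\le C\|f\|_p,\qquad \mathcal Kf\ge c\int f\quad(f\ge0),\qquad Q_1\ge c>0. \tag{3}$$

Let $s_*$ be the radius of convergence of $g_s=\sum_kQ_ks^k$ in $C(\Sigma)$, and set $g_*=\lim_{s\uparrow s_*}g_s\in(0,\infty]$. Then

$$g_s=sQ_1+\mathcal Kg_s^2. \tag{4}$$

Induction on partial sums gives $g_1\le1$, so $s_*\ge1$. The harmonic extension $u$ of $qg_s$ solves

$$\Delta u=0\ \text{ in }\Omega,\qquad \partial_nu=u^2-qu\ \text{ on }\Sigma,\qquad u(\infty)=qs. \tag{5}$$

We need three consequences of these equations.

*Bound on the cutoff.* Let $\langle\cdot\rangle$ be the average over $\Sigma$ with weight $V_0$, and put $w=g_s-1$. Projecting $\mathcal M(g_s-s)=qg_s(g_s-1)$ onto $V_0$ gives

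$$q\langle w^2\rangle+(q-\mu_0)\langle w\rangle+\mu_0(s-1)=0. \tag{6}$$

Since $\langle w\rangle^2\le\langle w^2\rangle$, we obtain

$$s_*\le\frac{(q+\mu_0)^2}{4q\mu_0}. \tag{7}$$

Equality holds for a ball, which therefore has the strongest cutoff among obstacles with a given critical rate. At $s=1$ we have $w\le0$, so Eq. (6) also shows that $g_1\equiv1$ when $q\le\mu_0$.

*Independence of the starting point.* Let $S_k=\sum_jQ_jQ_{k-j}$ and fix $x\in\Sigma$. By Eq. (3),

$$\|Q_k\|_\infty\le C\|S_k\|_d\le C\|S_k\|_\infty^{1-1/d}\,Q_k(x)^{1/d}.$$

Taking $k$-th roots shows that the scalar series $g_s(x)$ has radius exactly $s_*$. Hence no other base can appear in Eq. (1).

*Stability.* For $0<s<s_*$, put $T_sf=2\mathcal K(g_sf)$. The positive function $\partial_sg_s$ equals $Q_1+T_s\partial_sg_s$. Thus $T_s$ has spectral radius less than one, and $\partial_sg_s=\sum_{j\ge0}T_s^jQ_1$. As $T_s$ is symmetric in $L^2(g_s\,dS)$, the Schur test gives $2qg_s\le\mathcal M+q$ in the sense of forms. Consequently,

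$$\int(2u-q)\phi^2\le\int_\Omega|\nabla\phi|^2 \tag{8}$$

for all $\phi\in H^1(\Omega)$.

## 3. Catalan tail below the critical dimensions

**Theorem 1.** *Assume one of the following:*

- *(a) $d\ge3$, and $|q-\mu_0|$ is smaller than a positive constant depending on $\Omega$;*
- *(b) $3\le d\le8$ and $q>0$;*
- *(c) $9\le d\le12$, $q>0$, and $\Sigma$ is $C^1$.*

*Then $g_*$ is continuous, and $\mathcal M\varphi=q(2g_*-1)\varphi$ has a positive solution, unique up to a factor. Uniformly on $\Sigma$,*

$$Q_k(x)=A(x)k^{-3/2}s_*^{-k}\bigl(1+O(1/k)\bigr),\qquad A(x)=\frac{\varphi(x)}{2\sqrt\pi}\left(\frac{s_*\int(2g_*-1)\varphi}{\int\varphi^3}\right)^{1/2}. \tag{9}$$

*Moreover, in every dimension, $s_*=1$ if and only if $q=\mu_0$. In that case $g_*=1$ and $\varphi=V_0$.*

By the maximum principle, Eq. (9) extends to starting points in $\Omega$, with $\varphi$ replaced by its decaying harmonic extension. For a ball in $\mathbb R^3$, it reproduces the amplitude found in [7].

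We first show that Eq. (9) holds whenever $g_*$ is bounded, and then prove boundedness.

### 3.1. Square-root singularity

Suppose that $g_*$ is bounded. It solves Eq. (4), so it is continuous by Eq. (3). By Dini's theorem, the series converges uniformly on $|s|\le s_*$.

The operator $Tf=2\mathcal K(g_*f)$ is compact and strongly positive on $C(\Sigma)$. Its spectral radius is at most one, by Eq. (8). If it were smaller, the implicit function theorem would continue $g_s$ analytically through $s_*$, contradicting Pringsheim's theorem. By the Krein–Rutman theorem, $1$ is therefore a simple eigenvalue with an eigenfunction $\varphi>0$. This eigenfunction solves $\mathcal M\varphi=q(2g_*-1)\varphi$.

The range of $I-T$ is the kernel of $\ell(f)=\int g_*\varphi f$. Since $\mathcal K(g_*\varphi)=\varphi/2$,

$$\ell(Q_1)=\tfrac12\int(2g_*-1)\varphi>0,\qquad \ell(\mathcal K\varphi^2)=\tfrac12\int\varphi^3 .$$

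For $w=g_*-g_s$ and $\nu=s_*-s$, Eq. (4) becomes

$$(I-T)w=\nu Q_1-\mathcal Kw^2. \tag{10}$$

Write $w=\xi\varphi+w^\perp$ with $\ell(w^\perp)=0$. The map $(w^\perp,\nu)\mapsto(I-T)w^\perp-\nu Q_1$ is an isomorphism. Hence the small solutions of Eq. (10) form an analytic curve,

$$w=\xi\varphi+O(\xi^2),\qquad \nu=\frac{\ell(\mathcal K\varphi^2)}{\ell(Q_1)}\,\xi^2+O(\xi^3).$$

Inverting it, and using $w>0$ for $s<s_*$, we find that $g_s$ is an analytic function of $(1-s/s_*)^{1/2}$ near $s_*$, with

$$g_s=g_*-2\sqrt\pi\,A\,(1-s/s_*)^{1/2}+\dots$$

At any other point of the circle $|s|=s_*$, positivity of $Q_1$ and $Q_2$ gives $|g_s|\le(1-c)g_*$ for some $c>0$. The linearization of Eq. (4) is then invertible, and $g_s$ is analytic there. The transfer theorem [2, Ch. VI], applied with bounds in $C(\Sigma)$, yields Eq. (9).

If $q=\mu_0$, then $s_*=1$ by Eq. (7). Conversely, if $s_*=1$, then $g_*\le1$ is bounded, and $w=g_*-1$ solves Eq. (10) with $\nu=0$. Applying $\ell$ gives $w=0$. Hence $\mathcal M\varphi=q\varphi$, and so $q=\mu_0$.

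### 3.2. Boundedness of the generating function

*(a) Near-critical rates.* We may assume $s_*>1$. For $1\le s<s_*$ and $w=g_s-1$, Eq. (6) gives $\langle w^2\rangle^{1/2}\le|q-\mu_0|/q$. We also have $w=(s-1)Q_1+\mathcal K(2w+w^2)$. As long as $\|w\|_\infty\le1$, Eqs. (3) and (7) imply

$$\|w\|_\infty\le s_*-1+C\|w\|_2^{2/d}\le\tfrac12$$

for $q$ close to $\mu_0$. The condition $\|w\|_\infty\le1$ holds at $s=1$, so it persists up to $s_*$ by continuity.

*(b) Lipschitz surfaces.* The function $w=(u-qs_*-1)_+$ has bounded support. Take $p=13/4$, test Eq. (5) with $w^{2p-1}$, and use $\phi=w^p$ in Eq. (8). This gives

$$\int(2u-q)w^{2p}\le\frac{p^2}{2p-1}\int u^2w^{2p-1}.$$

Since $p^2/(2p-1)<2$, the integral $\int w^{2p+1}$ is bounded independently of $s$. Thus $g_s$ is bounded in $L^{15/2}(\Sigma)$. For $d\le8$ we can use Eq. (3) with exponent $29/4$, which gives

$$\|g_s\|_\infty\le s_*+C\|g_s^2\|_{29/4}\le s_*+C\|g_s\|_\infty^{28/29}.$$

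Hence $g_*$ is bounded.

*(c) $C^1$ surfaces.* Define

$$\lambda(b)=\frac{2\,\Gamma\!\left(\frac{b+1}2\right)\Gamma\!\left(\frac{d-1-b}2\right)}{\Gamma\!\left(\frac b2\right)\Gamma\!\left(\frac{d-2-b}2\right)}. \tag{11}$$

We use the following special case of [13, Theorem 1.1].

> Let $d>4$ and $2\lambda(1)>\lambda(\frac{d-2}2)$. If $v\ge0$ is a smooth bounded solution of $(-\Delta)^{1/2}v=v^2$ in $\mathbb R^{d-1}$ and $2\int_{\mathbb R^{d-1}} v\phi^2\le\|\phi\|_{\dot H^{1/2}}^2$ for all $\phi\in C_c^1$, then $v=0$.

The hypothesis on $d$ holds in our range:

| $d$ | 9 | 10 | 11 | 12 |
|---|---|---|---|---|
| $2\lambda(1)$ | $15/4$ | $64/(5\pi)\approx4.07$ | $35/8$ | $512/(35\pi)\approx4.66$ |
| $\lambda(\frac{d-2}2)$ | $\approx3.04$ | $9\pi/8\approx3.53$ | $\approx4.03$ | $128/(9\pi)\approx4.53$ |

Suppose that $L_j=\max_\Sigma u_j=u_j(x_j)\to\infty$ along a sequence $s_j\uparrow s_*$. The harmonic functions $v_j(y)=u_j(x_j+y/L_j)/L_j$ satisfy

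$$0\le v_j\le1,\qquad v_j(0)=1,\qquad \partial_nv_j=v_j^2-qv_j/L_j.$$

After rotation, their domains converge locally in $C^1$ to a half-space. Local Hölder and energy estimates give a subsequential limit $v$, which is bounded and harmonic, with $\partial_nv=v^2$ and $v(0)=1$. It is smooth by elliptic regularity and is the Poisson extension of its trace. Inequality (8) is scale invariant and passes to the limit, with $q$ replaced by $0$. The trace of $v$ thus contradicts the quoted theorem. This completes the proof of Theorem 1. ∎

## 4. Anomalous tail above the critical dimensions

We treat two cases together: **(S)** $d\ge13$, and **(L)** $d\ge9$. Define the tilted moments

$$m_a(x)=\sum_{k\ge1}k^aQ_k(x)s_*^k .$$

Equation (1) would make $m_a(x)$ finite only for $a<1/2$.

**Theorem 2.** *There is an obstacle of revolution whose boundary is a topological sphere through the origin, with the following properties. In case (S) the boundary is $C^\infty$. In case (L) it is Lipschitz, and smooth except for a conical point at the origin. For all sufficiently small $q>0$:*

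*(i) The function $g_*$ is unbounded, and $m_1(x)<\infty$ for every $x\in\Sigma\setminus\{0\}$. Thus Eq. (1) fails at all these points.*

*(ii) The moment $m_a$ is integrable over $\Sigma$ for $a<\alpha$, and is infinite everywhere for $a>\alpha$, where*

$$\alpha=\frac{d-3-\gamma}{\gamma-1}>1 .$$

*In case (S), $\gamma$ is the root in $(1,5)$ of $\lambda(\gamma)=2\lambda(1)$. In case (L), it is given by Eq. (18) with $\kappa=1$.*

In this moment sense, the exponent $3/2$ is replaced by $1+\alpha=(d-4)/(\gamma-1)>2$. For the smooth example with $d=13$, we have $\lambda(4)=24/5<2\lambda(1)=315/64<\lambda(5)=5$. The exponent then lies between $9/4$ and $3$.

The idea is that a circular cone carries an explicit singular solution proportional to $1/|x|$. A narrow cone can be attached to a ball with little effect from the outside. Opening it slowly towards its vertex makes the surface flat there.

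### 4.1. The obstacle

Let $r=|x|$, and let $\vartheta$ be the angle between $x$ and a unit vector $e$. For $0<b\le(d-2)/2$, put $\Lambda_b=b(d-2-b)$. Let $F_b(\vartheta)$ be the function for which $r^{-b}F_b$ is harmonic in $\vartheta<\pi$ and $F_b(0)=1$, and set $y_b=F_b'/F_b$.

Appendix B shows that $y_b$ is positive and strictly increasing in $b$ and $\vartheta$. It also shows that $y_b(\vartheta)\sim\Lambda_b\vartheta/(d-1)$ at zero and $y_b(\pi/2)=\lambda(b)$.

In case (S), take $\beta=5$ and $\bar\theta=\pi/2$. In case (L), take $\beta=7/2$ and $\bar\theta$ small. By Appendix B, there are $\epsilon\in(0,1)$ and $b_0\in(1,\beta)$ such that

$$y_{b_0}\ge(2+6\epsilon)\,y_1\quad\text{on }(0,\bar\theta]. \tag{12}$$

This is the step that requires $d\ge13$ or $d\ge9$.

We choose small parameters $\theta_0$, $\eta$ and $q$, in this order. Until Sec. 4.5, the constants $c$ and $C$ depend only on $d$. Let $\theta(t)$ be smooth and nonincreasing, with $|\theta'|+|\theta''|\le\eta$. We require $\theta=\theta_0$ for $t\ge-1$ and $\theta=\theta_1$ near $-\infty$, where $\theta_1=\pi/2$ in case (S) and $\theta_1=\theta_0$ in case (L).

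The obstacle is the unit ball with the pit $\{\vartheta\le\theta(\ln r)\}$ removed. Set $r_0=1-\theta_0$. We round the rim within $\{r_0<r\le1,\ \theta_0\le\vartheta<2\theta_0\}$, in such a way that on the whole of $\Sigma\cap\{r\ge r_0\}$

$$n=\cos\omega\;e_\vartheta-\sin\omega\;e_r,\qquad 0\le\omega\le\pi/2. \tag{13}$$

In case (S), $\Sigma$ is flat near the origin and hence $C^\infty$. We write

$$P=\overline\Omega\cap\{0<r\le r_0\},\qquad E=\overline\Omega\cap\{r\ge r_0\}.$$

We call $P\cap\Sigma$ the *wall* and $P\cap E$ the *cap*. All solutions below are axisymmetric, and smooth up to $\Sigma\setminus\{0\}$.

### 4.2. Barriers

With $\theta=\theta(\ln r)$, define

$$B_{p,b}=\frac{y_1(\theta)}{r^p}\,\frac{F_b(\vartheta)}{F_b(\theta)}.$$

Direct differentiation gives $\Delta B_{p,b}=(\Lambda_b-\Lambda_p+O(\eta))B_{p,b}/r^2$ in $P$. On the wall, it gives $\partial_nB_{p,b}=(y_b(\theta)+O(\eta))B_{p,b}/r$. The $O(\eta)$ terms may depend on $\theta_0$. Set

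$$W=B_{1,1},\qquad W_\pm=(1\pm\delta)B_{1,1\pm\zeta},\qquad \psi=B_{\beta,b_0},$$

where $\delta=c_1\epsilon\,40^{1-\beta}/5$ and $c_1=1/F_{b_0}(\bar\theta)$.

On the wall, $W=y_1(\theta)/r$ decreases with $r$, while $W_\pm=(1\pm\delta)W$ and $\psi=r^{1-\beta}W$. Throughout $P$, we have $\psi\ge c_1r^{1-\beta}W$.

Fix $\zeta>0$, depending only on $d$, such that $|W_\pm-W|\le2\delta W$ in $P$ and $|y_{1\pm\zeta}/y_1-1|\le\delta/8$ on $(0,\bar\theta]$. For small $\eta$, the function $W_+$ is strictly subharmonic, and $W_-$ and $\psi$ are strictly superharmonic. On the wall,

$$\partial_nW_+\le(1+\tfrac\delta4)WW_+,\qquad \partial_nW_-\ge W_-^2,\qquad \partial_n\psi\ge(2+5\epsilon)W\psi. \tag{14}$$

**Lemma 3.** *Let $D$ be relatively open in $P$ and disjoint from the cap. Suppose that $\Delta z\ge0$ in $D$, that $z\le0$ on the relative boundary of $D$, and that $z_+=o(r^{-\beta})$ at the origin. Suppose also that $\partial_nz\le(2+4\epsilon)Wz$ at the wall points of $D$ where $z>0$. Then $z\le0$ in $D$.*

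*Proof.* Otherwise $z/\psi$ attains a positive maximum $\tau$ in $D$, and $z-\tau\psi$ has a zero maximum at the same point. At an interior point, this contradicts $\Delta(z-\tau\psi)>0$. On the wall, it contradicts $\partial_n(z-\tau\psi)<0$. ∎

The next lemma, proved in Appendix C, says that the flux from the narrow pit barely affects the outside.

**Lemma 4.** *Let $f$ be harmonic in $\Omega$ and continuous on $\overline\Omega$, with limit $f_\infty$ at infinity. Let $B$ be $W_-$ or $\psi$, and let $M>0$. If $\partial_nf\le M\partial_nB$ on the wall and $\partial_nf\le M\theta_0^2$ on $\Sigma\cap E$, then $f\le f_\infty+CM\theta_0^2$ on $E$.*

### 4.3. A uniform upper bound

Let $w_0=y_1(\theta_0)/r_0\asymp\theta_0$. Define $\widehat W=W$ on the wall and $\widehat W=w_0$ on $\Sigma\cap E$. From now on, assume $q<\min(\mu_0,\delta w_0/8)$. Then $s_*>1$ and $g_1=1$, so $u\ge qs$ for $s\ge1$. We claim that

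$$u<(1+\epsilon)\widehat W\quad\text{on }\Sigma,\qquad 1\le s<s_*. \tag{15}$$

This holds at $s=1$. Suppose that it first fails at some $s<s_*$, with equality at a point $x_1\ne0$. Since $\partial_nu\le4\widehat W^2$, Lemma 4 with $B=W_-$ gives

$$qs\le u\le qs+C\theta_0^2\quad\text{on }E. \tag{16}$$

Put $r_1=\min(|x_1|,r_0)$, $h=\delta\widehat W(x_1)/8$ and $W_2=W_+-h$. On the part of the wall where $r\le r_1$, both $h$ and $q$ are at most $\delta W/8$. There, Eq. (14) gives

$$\partial_nW_2\le(1+\tfrac\delta4)(1+\delta)W^2\le(1+\tfrac{7\delta}8)(1+\tfrac{3\delta}4)W^2\le W_2^2-qW_2 .$$

Since $u$ is bounded, $u<W_2$ near the origin. Let $D_2$ be the component of $P\cap\{u<W_2\}$ that contains these points.

It suffices to show that **$D_2$ avoids the cap and meets the wall only where $r\le r_1$.** Indeed, $z=W_2-u$ then satisfies $\partial_nz\le(W_2+u-q)z\le(2+2\epsilon)Wz$ on the wall in $D_2$. Lemma 3 gives $z\le0$ in $D_2$, a contradiction.

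*Case $x_1\in E$.* Here $r_1=r_0$. On the cap, Eq. (16) gives $u\ge(1+\epsilon)w_0-C\theta_0^2>W_2$ for small $\theta_0$, as required.

*Case $|x_1|<r_0$.* Set $W_1=W_-+\epsilon r_1^{\beta-1}\psi$, so that $u(x_1)>W_1(x_1)$. Let $D_1$ be the component of $P\cap\{u>W_1\}$ containing $x_1$. On the wall in $D_1$,

$$\partial_n(u-W_-)\le u^2-W_-^2\le(2+\epsilon)W(u-W_-).$$

By Eq. (14), it follows that $\partial_n(u-W_1)\le(2+\epsilon)W(u-W_1)$ there. Lemma 3 therefore forces $D_1$ to meet the cap, say at $x'$.

We next compare the two barriers. For $r\le40r_1$, the choice of $\delta$ gives $\epsilon r_1^{\beta-1}\psi\ge5\delta W$. For $r\ge40r_1$, we have $W\le W(x_1)/40$, so $h\ge5\delta W$. Since $W_+-W_-\le4\delta W$,

$$W_1-W_2\ge\delta W\quad\text{throughout }P.$$

In particular, $D_1$ and $D_2$ are disjoint, and $u(x')-W_2(x')\ge c\theta_0$. Both $u$ and $W_2$ vary by at most $C\theta_0^2$ on the cap. For small $\theta_0$, the set $D_2$ therefore avoids the cap.

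Finally, suppose that $D_2$ contains a wall point $x_2$ with $|x_2|>r_1$. Join $x_2$ within $D_2$ to a wall point $x_3$ with $|x_3|<r_1$, and join $x_1$ to $x'$ within $D_1$. By axial symmetry, we can project both paths onto the meridian section of $P\cup\{0\}$, which is a closed topological disc. Their endpoints lie on its boundary in the order $x_3,x_1,x_2,x'$, so the paths must cross. This is impossible, because $u<W_2$ on one path and $u>W_1>W_2$ on the other. Equation (15) is proved.

Equation (16) now holds for all $1\le s<s_*$, and $qs\le2w_0$ by Eq. (15). The maximum principle then gives $u\le CW_-$ in $P$.

### 4.4. Failure of the Catalan tail

For $|\kappa-1|\le\epsilon/2$, define

$$H_\kappa=\sum_{j\ge0}(\kappa T)^jQ_1,\qquad Tf=2\mathcal K(g_*f).$$

By monotone convergence, $m_1=s_*H_1$.

Let $f$ be a partial sum of this series with $T_s$ in place of $T$, extended harmonically with $f_\infty=1$. By Eq. (15),

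$$\partial_nf\le2\kappa uf\le(2+4\epsilon)\widehat Wf.$$

Put $m=\max_Ef$. Since $\psi\ge c\theta_0$ on the cap, Lemma 3 gives $f\le Cm\psi/\theta_0$ in $P$. Lemma 4 now applies with $B=\psi$ and $M=Cm/\theta_0$, and yields $m\le1+C\theta_0m$. Thus $m\le2$ for small $\theta_0$. Passing to the limit, we get

$$H_\kappa\le2\ \text{ on }E,\qquad H_\kappa\le C\psi/\theta_0\ \text{ on }P. \tag{17}$$

In particular, $m_1(x)<\infty$ for $x\ne0$. If $g_*$ were bounded, Sec. 3.1 would give Eq. (9) and hence $m_1=\infty$. This proves part (i).

### 4.5. The anomalous exponent

Constants may now depend on all the parameters. Let $u_*=\lim_{s\uparrow s_*}u$. Near the origin, $\Omega$ is the exact cone $\vartheta<\theta_1$.

*Profile of the singularity.* We show that $u_*/W\to1$ at the origin. Put $t=\ln r$ and $v=ru_*$, and let $S$ be the spherical section of the cone. The function $v$ is bounded, and so are its derivatives, by Schauder estimates. It satisfies

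$$v_{tt}+(d-4)v_t+\Delta_Sv-(d-3)v=0,\qquad \partial_\vartheta v=v^2-qe^tv\ \text{ on }\partial S.$$

The bounded energy

$$\mathcal E=\tfrac12\int_S\bigl(|\nabla_Sv|^2+(d-3)v^2-v_t^2\bigr)-\tfrac13\int_{\partial S}v^3$$

obeys $\mathcal E'=(d-4)\int_Sv_t^2+O(e^t)$. Hence $v_t$ is square integrable and tends to zero as $t\to-\infty$. Every limit point of $v$ is thus an axisymmetric stationary solution with $q=0$. There are only two such solutions, $0$ and $rW$. The limit set is connected, so $v$ converges to one of them.

Suppose that $v\to0$. Then $u\le y_{1/4}(\theta_1)/r$ on the wall near the origin, uniformly in $s$. We apply Lemma 3 in a small neighbourhood of the origin to $z=u-Cr^{-1/4}F_{1/4}$ and obtain $u_*\le Cr^{-1/4}$. Then $g_*^2\in L^d(\Sigma)$, and $g_*$ is bounded by Eqs. (3) and (4). This contradicts part (i), so $v\to rW$.

*Linear response.* Define $\gamma(\kappa)\in(1,\beta)$ by

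$$y_{\gamma(\kappa)}(\theta_1)=2\kappa\,y_1(\theta_1), \tag{18}$$

and put $\gamma=\gamma(1)$. The root exists by Eq. (12) and depends continuously on $\kappa$. Since $\gamma<(d-2)/2$, we have $\alpha>1$.

The harmonic extension of $H_\kappa$ satisfies $\partial_nH_\kappa=(2\kappa u_*-q)H_\kappa$ away from the origin. The coefficient is asymptotic to $y_{\gamma(\kappa)}(\theta_1)/r$. We use Lemma 3 twice near the origin:

- For $\gamma(\kappa)<b<\beta$, take $z=f-Cr^{-b}F_b$, with $f$ a partial sum from Sec. 4.4.
- For $0<b<\gamma(\kappa)$, take $z=cr^{-b}F_b-H_\kappa$.

Together these give $H_\kappa=r^{-\gamma(\kappa)+o(1)}$. Since $g_*\asymp1/r$ and $dS\asymp r^{d-2}dr$ near the origin, the integral

$$J_\kappa=\int H_\kappa H_1^ag_*^{2-a}$$

is finite if $a(\gamma-1)<d-3-\gamma(\kappa)$, and infinite if the reverse strict inequality holds.

*Moments below the threshold.* Let $1<a<\alpha$, and choose $\kappa>1$ with $J_\kappa<\infty$. For $s<s_*$, put $f=\sum_kk^aQ_ks^k$. We insert

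$$(j+l)^a\le j^a+l^a+C(j^{a-1}l+jl^{a-1})$$

into Eq. (2). Hölder's inequality bounds $\sum_kk^{a-1}Q_ks^k$ by $g_*^{1/a}f^{1-1/a}$. Young's inequality then gives

$$f\le s_*Q_1+\kappa Tf+C\,\mathcal K(H_1^ag_*^{2-a}).$$

Multiply by $g_*H_\kappa$, which is integrable by Eq. (17), and integrate. The symmetry of $\mathcal K$ and the identity $\kappa TH_\kappa=H_\kappa-Q_1$ yield

$$\int g_*Q_1f\le s_*\int g_*H_\kappa Q_1+CJ_\kappa.$$

Letting $s\uparrow s_*$ shows that $m_a$ is integrable. Smaller values of $a$ follow by monotonicity.

*Moments above the threshold.* Suppose that $a>1$ and that $m_a(x)<\infty$ at some point. Since $(j+l)^a\ge j^a+l^a$, we have $m_a\ge Tm_a$. Equation (3) then gives $\int g_*m_a<\infty$. For $\kappa<1$, symmetry yields

$$\int g_*H_\kappa m_a=\sum_{j\ge0}\kappa^j\int g_*Q_1T^jm_a\le\frac1{1-\kappa}\int g_*Q_1m_a<\infty .$$

Jensen's inequality gives $m_a\ge m_1^ag_*^{1-a}$, so $J_\kappa<\infty$. Letting $\kappa\uparrow1$, we obtain $a\le\alpha$. This completes the proof of Theorem 2. ∎

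## 5. Conclusion

We have determined the range of validity of the Catalan tail conjectured in [7]. It holds for all Lipschitz catalysts up to dimension eight and for all $C^1$ catalysts up to dimension twelve, and neither bound can be improved. In every dimension, the exponent $3/2$ is universal at and near the critical rate. At that rate, the amplitude depends only on the principal Dirichlet-to-Neumann eigenfunction.

The quadratic structure of the boundary equation is therefore not enough to guarantee universality. In high dimensions, the generating function can blow up at one boundary point before it reaches a fold, and the local geometry at that point then sets the exponent. We identified this exponent through the threshold for finiteness of the tilted moments. A term-by-term asymptotic formula for $Q_k$ in this regime remains open.

## Appendix A. Elliptic estimates

Flatten $\Sigma$ locally by a bi-Lipschitz map and reflect evenly. The Robin problem becomes a divergence-form equation with bounded measurable coefficients. A boundary datum in $L^p$ with $p>d-1$ becomes the divergence of a field in $L^{pd/(d-1)}$, and this exponent exceeds $d$. The Hölder estimate and the weak Harnack inequality [15, Theorems 8.24 and 8.18] therefore hold up to $\Sigma$, locally uniformly in $q$.

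The first estimate in Eq. (3) follows. So does the third, since $Q_1$ is the trace of a nonnegative Robin-harmonic function tending to one at infinity.

For the second, fix a nonzero $0\le\chi\in C_c^\infty(\Omega)$. Let $v$ be the decaying solution of $-\Delta v=\chi$ with $\partial_nv+qv=0$. Then $v\ge c$ on $\Sigma$. If $U$ is the decaying harmonic extension of $\mathcal Kf$ with $f\ge0$, the weak Harnack inequality and Green's formula give

$$\min_\Sigma U\ge c\int_\Omega\chi U=cq\int vf\ge c'\int f .$$

## Appendix B. Some properties of the angular functions

The function $F_b$ solves $(\sin^{d-2}\vartheta\,F_b')'=\Lambda_b\sin^{d-2}\vartheta\,F_b$. Hence $y_b>0$, and $y_b$ increases strictly with $b$ by Sturm comparison. Moreover,

$$y_b'+y_b^2+(d-2)y_b\cot\vartheta=\Lambda_b .$$

The ratio $y_b/\vartheta$ is jointly continuous in $(b,\vartheta)$ up to $\vartheta=0$, where it equals $\Lambda_b/(d-1)$. At a first zero of $y_b'$, we would have $y_b''=(d-2)y_b/\sin^2\vartheta>0$, which is impossible. Thus $y_b'>0$.

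Up to a factor, $r^{-b}F_b=\int_0^\infty\tau^{d-3-b}|x+\tau e|^{2-d}d\tau$. Evaluating the two resulting beta integrals at $\vartheta=\pi/2$ gives $y_b(\pi/2)=\lambda(b)$.

To prove Eq. (12), it suffices by continuity to show that $y_\beta/y_1>2$ on $[0,\bar\theta]$.

In case (L), we have $\Lambda_{7/2}-2\Lambda_1=(6d-53)/4>0$ for $d\ge9$. The inequality thus holds for small $\bar\theta$.

In case (S), put $z=y_5-2y_1$ and $I=\sin^{d-2}\vartheta\,F_5F_1^2$. The Riccati equations give

$$(Iz)'=I\,(3d-29-2y_1^2).$$

The bracket is positive at zero and decreasing. So $Iz$ starts from zero, increases, and afterwards can only decrease. At the other endpoint, Eq. (11) gives

$$\frac{\lambda(5)}{\lambda(1)}=\frac83\,\frac{(d-5)(d-7)}{(d-4)(d-6)}\ge\frac{128}{63}>2\qquad(d\ge13).$$

Hence $z>0$ on $(0,\pi/2]$. At zero, the ratio $y_5/y_1$ equals $\Lambda_5/\Lambda_1>2$.

## Appendix C. Estimate near the mouth of the pit

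We prove Lemma 4. Put $\rho=|x-r_0e|$ and

$$S_1=\{r=1,\ \vartheta\le2\theta_0\},\qquad S_2=\{r\ge1,\ \rho=6\theta_0\},\qquad M_i=\max_{S_i}(f-f_\infty)_+ .$$

We have $\rho\le3\theta_0$ on $S_1$ and on $E\cap\{r<1\}$.

For $\rho\le6\theta_0$, the barrier is a constant of order $\theta_0$ times $r^{-p}F_b(\vartheta)$, with $p\ge1$. It is strictly superharmonic there and varies by at most $C\theta_0^2$. On the part of $\Sigma\cap E$ in this region, Eq. (13) gives

$$\partial_nB=(y_b(\vartheta)\cos\omega+p\sin\omega)B/r\ge c\theta_0^2 .$$

Consider first the bounded region $\Omega\cap(\{r<1\}\cup\{\rho<6\theta_0\})$. For large $C$, the function $f-CMB$ is strictly subharmonic there. It has negative normal derivative on $\Sigma$ and tends to $-\infty$ at the origin. Its maximum is therefore attained on $S_2$, and

$$f-f_\infty\le M_2+CM\theta_0^2\quad\text{on }S_1\cup(E\cap\{r<1\}). \tag{19}$$

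Consider next the region $r\ge1$. We claim that

$$f-f_\infty\le M_1(3\theta_0/\rho)^{d-2}+2M\theta_0^2\,r^{2-d}. \tag{20}$$

Both sides are harmonic and vanish at infinity, and the inequality holds on $S_1$. The rest of the unit sphere belongs to $\Sigma$. There $\partial_n=-\partial_r$ and $\partial_n\rho^{2-d}\ge0$, so the right-hand side has the strictly larger normal derivative. The maximum principle proves Eq. (20).

Equations (19) and (20) give $M_1\le M_2+CM\theta_0^2$ and $M_2\le2^{2-d}M_1+2M\theta_0^2$. Hence $M_1,M_2\le CM\theta_0^2$. Substituting back, and using $\rho\ge\theta_0$ for $r\ge1$, proves the lemma. ∎
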